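\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\kl}{KL}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\title{The minimal penalty for the joint estimation\\ of context tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galves, Garivier and Gassiat proposed to find the contexts common to two sources by maximizing one penalized likelihood for both samples. Their consistency theorem concerns the BIC penalty and proportional sample sizes. We determine which penalties work. Let the penalty $f(k)$ per context be nondecreasing, with $f(2k)-f(k)$ bounded. The estimator, with no bound on the depth, is strongly consistent for all identifiable pairs of sources if and only if $(f(k)-\log\log k)/\log\log\log k\to+\infty$. The two sample sizes may then grow at unrelated rates. Identifiability cannot be omitted, even for BIC, but we give a modified penalty that is consistent for every pair. The main tool is a law of the iterated logarithm that is uniform over all trees. It also identifies the minimal penalty for estimating the order of a Markov chain without a prior bound, which answers a question of Csisz\'ar and Shields.

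{\bf Key words:} context trees, joint estimation, law of the iterated logarithm, Markov order, minimal penalty.
\end{abstract}

\section{Introduction}

In a context tree source \cite{Ris}, the law of the next symbol is determined by a suffix of the past, whose length may vary. To compare two such sources, one asks which contexts occur in both with the same transition law. Galves, Garivier and Gassiat \cite{GGG} estimate the two trees and their common part at once, by penalized maximum likelihood. Their Theorem~1 states that this estimator is strongly consistent when the penalty is BIC and the sample sizes satisfy $n/m\to c\in(0,\infty)$.

A smaller penalty detects more structure in a given sample, so it is natural to look for the smallest consistent one. In regular problems with finitely many candidates it has order $\log\log n$ \cite{HQ}. For the order of a Markov chain, Finesso \cite{Fin} proved that such a penalty suffices when a bound on the order is known. Without a bound, Csisz\'ar and Shields \cite{CS} proved the consistency of BIC, and Csisz\'ar \cite{Cs} that of every positive multiple of BIC. These papers raise the question whether $\log\log n$ is still enough. Van Handel \cite{vH} showed that a large multiple of $\log\log n$ works if the order is restricted to a source-dependent multiple of $\log n$, and left the unrestricted case open. Gassiat and van Handel \cite{GvH} removed the prior bound for independent observations. For a single context tree, BIC is consistent with depth $o(\log n)$ \cite{CT} and, when the true tree is finite, with unrestricted depth \cite{Gar}; see \cite{GL} for non-asymptotic bounds. To our knowledge, no penalty of order $\log\log n$ was known to be consistent with unrestricted depth, even for one source.

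We give a necessary and sufficient condition on the penalty of the joint estimator, and remove all assumptions on the relative size of the samples (Theorem~\ref{th:main}). The result concerns pairs whose true model is the unique smallest one that fits them. Some such hypothesis is needed in \cite{GGG} as well: we exhibit a pair for which the joint BIC estimator is inconsistent, and describe all such pairs with positive transition probabilities (Theorem~\ref{th:fork}). Charging more for a shared context removes the difficulty for every pair (Theorem~\ref{th:weights}).

The proofs rest on a bound for the likelihood ratio that holds for all trees at once (Theorem~\ref{th:lil}). The idea is to locate the number of occurrences of every string, however long, within a factor $(\log n)^{O(1)}$. This crude information costs only $O(\log\log\log n)$ per leaf, so that the term $\log\log n$ is paid once for the whole tree. The counts are located by a variant of the typicality arguments of \cite{CS,Cs}. Each leaf is controlled by an inequality of Agrawal \cite{Agr} and the reverse submartingale method of Manole and Ramdas \cite{MR}. We then sum over trees according to their size, as in \cite{Gar,GGG}.

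Section~\ref{sec:not} fixes the notation. Section~\ref{sec:est} defines the estimator and states the main result. Section~\ref{sec:weights} treats general penalties, and Section~\ref{sec:one} a single source. Technical lemmas are collected in Appendix~\ref{app:tech}, and the theorems are proved in Appendices~\ref{app:one}--\ref{app:neg}.

\section{Notation}\label{sec:not}

Let $A$ be a finite alphabet and $d=|A|-1\ge1$. Logarithms are natural, $L_2(k)=\log\log k$ and $L_3(k)=\log L_2(k)$. The empty string is $\epsilon$. The \emph{children} of a string $s$ form the set $As=\{as:a\in A\}$.

A \emph{tree} is a finite set $\tau$ of strings such that every left-infinite sequence has exactly one suffix in $\tau$; thus all our trees are complete. Its elements are its \emph{leaves}, and their proper suffixes are its \emph{internal nodes}. Its depth is less than $|\tau|$. A tree $\tau'$ \emph{refines} $\tau$ if every internal node of $\tau$ is internal in $\tau'$. The coarsest common refinement is $\tau\vee\tau'$.

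A \emph{source} $X$ is a stationary ergodic Markov chain of finite order on $A$. Put $Q_X(s)=\P(X_{1:|s|}=s)$. The string $s$ is \emph{null} for $X$ if $Q_X(s)=0$, and $X$ is \emph{positive} if it has no null string. The string $s$ is \emph{sufficient} for $X$ if it is null, or if the law of $X_0$ given the past equals a fixed law $p_X(\cdot|s)$ for almost all pasts ending with $s$. Children of sufficient strings are sufficient. The tree $\tau_X$ whose internal nodes are the non-sufficient strings is the \emph{context tree} of $X$. Its leaves are the \emph{contexts}, and its depth is the order of $X$.

Let $X,Y$ be independent sources. As in \cite{GGG}, a \emph{model} is a triple $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ such that, for $i=1,2$, the set $\sigma_i$ is disjoint from $\sigma_0$ and $\tau_i=\sigma_0\cup\sigma_i$ is a tree. We also write $\sigma=[\tau_1,\tau_2;\sigma_0]$. The strings of $\sigma_0$ are \emph{shared}. The \emph{size} of the model is
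\[
|\sigma|=|\sigma_0|+|\sigma_1|+|\sigma_2|=|\tau_1|+|\tau_2|-|\sigma_0|.
\]
A string is \emph{shareable} if it is sufficient for both sources, and either is null for one of them or satisfies $p_X(\cdot|s)=p_Y(\cdot|s)$. A model is \emph{correct} if $\tau_1$ refines $\tau_X$, $\tau_2$ refines $\tau_Y$, and all shared strings are shareable. The \emph{true model} is $\sigma^*=[\tau_X,\tau_Y;\sigma_0^*]$, where $\sigma_0^*$ consists of all shareable strings in $\tau_X\cap\tau_Y$. The pair $(X,Y)$ is \emph{identifiable} if every other correct model has size greater than $|\sigma^*|$.

\section{The joint estimator and its minimal penalty}\label{sec:est}

\subsection{Likelihood}

We observe $X_{1:n}$ and $Y_{1:m}$. Let $N_X(s,a)$ be the number of occurrences of $sa$ in $X_{1:n}$, and put
\[
N_X(s)=\sum_aN_X(s,a),\qquad \hat p_X(a|s)=\frac{N_X(s,a)}{N_X(s)},
\]
\[
\ell_X(s)=\sum_aN_X(s,a)\log\hat p_X(a|s),
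\]
where terms with a zero count vanish. Define $\hat p_Y,\ell_Y$ from $Y_{1:m}$, and $\hat p_{XY},\ell_{XY}$ from the sums of the two counts. Functions of strings are extended to finite sets by summation. Sharing $s$ lowers the log-likelihood by
\begin{align}
\Delta(s)&=\ell_X(s)+\ell_Y(s)-\ell_{XY}(s)\notag\\
&=\min_\theta\big\{N_X(s)\kl(\hat p_X(\cdot|s)\,|\,\theta)+N_Y(s)\kl(\hat p_Y(\cdot|s)\,|\,\theta)\big\}\ge0,\label{eq:delta}
\end{align}
and the minimum is attained at $\theta=\hat p_{XY}(\cdot|s)$.

\subsection{Definition of the estimator}

Let $\alpha_0,\alpha_1,\alpha_2$ be positive deterministic weights depending on $(n,m)$, and put $\gamma=\alpha_1+\alpha_2-\alpha_0$. The estimator maximizes, over all models,
\begin{align}
C(\sigma)&=\ell_{XY}(\sigma_0)+\ell_X(\sigma_1)+\ell_Y(\sigma_2)-\alpha_0|\sigma_0|-\alpha_1|\sigma_1|-\alpha_2|\sigma_2|\notag\\
&=\ell_X(\tau_1)+\ell_Y(\tau_2)-\Delta(\sigma_0)-\alpha_1|\tau_1|-\alpha_2|\tau_2|+\gamma|\sigma_0|.\label{eq:crit}
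\end{align}
It is \emph{consistent} if, almost surely, there is $N$ such that $\sigma^*$ is the unique maximizer for all $n,m\ge N$. Consistency \emph{along a sequence} $m=m(n)$ requires this only at the pairs $(n,m(n))$.

The estimator of \cite{GGG}, which we call the \emph{$f$-estimator}, has
\[
\alpha_0=f(n+m),\qquad\alpha_1=f(n),\qquad\alpha_2=f(m).
\]
In their notation $f=\frac d2\,\mathrm{pen}$, and BIC is $f(k)=\frac d2\log k$. We call $f$ \emph{regular} if, for large $k$, it is positive and nondecreasing and $f(2k)-f(k)$ is bounded.

\subsection{Consistency}

\begin{theo}\label{th:main}
Let $f$ be regular, and fix a sequence with $n/m(n)\to c\in(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{k\to\infty}\frac{f(k)-\log\log k}{\log\log\log k}=+\infty$.
\item[(b)] The $f$-estimator is consistent for every identifiable pair.
\item[(c)] The $f$-estimator is consistent along $m(n)$ for every identifiable pair.
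\end{enumerate}
\end{theo}

Thus $f(k)=\lambda\log\log k$ works exactly when $\lambda>1$, whatever the alphabet, and every positive multiple of BIC works. Statement (b) imposes no relation between $n$ and $m$.

For positive sources, identifiability can be read off the trees. A \emph{fork} is a context $s$ of one source such that $d$ of its $d+1$ children are contexts of the other source, each with the transition law that the first source has at $s$.

\begin{theo}\label{th:fork}
Let $X$ and $Y$ be positive.
\begin{enumerate}
\item[(i)] No correct model is smaller than $\sigma^*$, and the pair is identifiable if and only if it has no fork.
\item[(ii)] Suppose there is a fork, $f$ is regular and $n/m(n)\to c\in(0,\infty)$. Almost surely, for infinitely many $n$, the model $\sigma^*$ does not maximize the criterion of the $f$-estimator.
\end{enumerate}
\end{theo}

So BIC is consistent for a positive pair if and only if there is no fork. For example, let $X$ be a fair coin on $\{0,1\}$, and let $Y$ have order one with $p_Y(0|0)=1/2$ and $p_Y(0|1)=1/3$. Then $\epsilon$ is a fork. The models
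\[
\sigma^*=(\emptyset,\{\epsilon\},\{0,1\})\qquad\text{and}\qquad(\{0\},\{1\},\{1\})
\]
are both correct, and their BIC penalties differ by $\frac12\log(1+n/m)$. This pair satisfies the hypotheses of \cite[Theorem~1]{GGG}, but not its conclusion. Part~2 of the proof there assumes that if an unshared context is split and some of the new leaves are shared, then $\sigma_0^*$ has been overestimated. Here $\sigma_0^*$ is empty.

\section{A penalty for every pair of sources}\label{sec:weights}

Let $\mathcal C_1$ be the class of identifiable pairs. Let $\mathcal C_0$ be the class of pairs with no correct model smaller than $\sigma^*$; it contains all positive pairs. Let $\mathcal C_{-1}$ be the class of all pairs. For functions $x,k$ of $(n,m)$, write
\[
x\rhd k\qquad\text{if}\qquad\frac{x-L_2(k)}{L_3(k)}\to+\infty\quad\text{as }n\wedge m\to\infty.
\]

\begin{theo}\label{th:weights}
Let $\kappa\in\{1,0,-1\}$. Suppose that $\gamma\le\alpha_1\wedge\alpha_2$, that $\alpha_1=o(n)$ and $\alpha_2=o(m)$ as $n\wedge m\to\infty$, and that
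\begin{equation}\label{eq:weights}
\gamma\rhd n\wedge m,\qquad d(\alpha_1-\gamma)+\kappa\gamma\rhd n,\qquad d(\alpha_2-\gamma)+\kappa\gamma\rhd m.
\end{equation}
Then the estimator is consistent for every pair in $\mathcal C_\kappa$.
\end{theo}

For instance, the choice
\[
\alpha_1=6\log\log n,\qquad\alpha_2=6\log\log m,\qquad\gamma=2\log\log(n\wedge m)
\]
is consistent for \emph{every} pair of sources. One may also keep the BIC values of $\alpha_1,\alpha_2$ with this $\gamma$. The criterion remains a sum over leaves, so the recursive algorithm of \cite[Section~4]{GGG} applies with the new weights.

For $\kappa\ge0$ the leading constants in \eqref{eq:weights} cannot be lowered. We do not claim this for $\kappa=-1$.

\begin{prop}\label{prop:sharp}
Let $\kappa\in\{0,1\}$. Suppose that $\limsup\gamma/L_2(n)<1$ along $m=n$, or that $\limsup\,(d(\alpha_1-\gamma)+\kappa\gamma)/L_2(n)<1$ along some sequence $m(n)\to\infty$. Then the estimator is inconsistent along that sequence for some positive pair in $\mathcal C_\kappa$.
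\end{prop}

\section{A single source}\label{sec:one}

The following bound is what allows us to dispense with a restriction on the depth.

\begin{theo}\label{th:lil}
Let $X$ be a source. Almost surely, for all large $n$ and simultaneously for all trees $\tau$ refining $\tau_X$,
\[
\ell_X(\tau)-\ell_X(\tau_X)\le\log\log n+(|A|+5)\,|\tau|\log\log\log n.
\]
\end{theo}

The coefficient of $\log\log n$ is optimal, and the second term has the right order. Indeed, for a positive memoryless source and a fixed $\tau\ne\{\epsilon\}$, Lemma~\ref{lem:gauss} and the test \eqref{eq:kolm} below give
\[
\limsup_{n\to\infty}\frac{\ell_X(\tau)-\ell_X(\tau_X)-L_2(n)}{L_3(n)}=1+\frac{d(|\tau|-1)}2.
\]

\begin{coro}\label{cor:one}
Let $g$ be positive and nondecreasing, with $g(n)=o(n)$. Let $\hat\tau$ maximize $\ell_X(\tau)-g(n)|\tau|$ over all trees, and let $\hat r$ maximize $\ell_X(A^r)-g(n)|A|^r$ over all $r\ge0$. Each of these estimators, of the context tree and of the order respectively, is strongly consistent for every source if and only if
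\[
\sum_n\frac1n\,g(n)^{d^2/2}e^{-d\,g(n)}<\infty.
\]
\end{coro}

In particular, the Markov order estimator with penalty $\lambda|A|^r\log\log n$ and no cutoff is strongly consistent for all sources exactly when $\lambda>1/(|A|-1)$. This settles the question of \cite{CS,Cs,vH}.

\appendix

\section{Technical lemmas}\label{app:tech}

Asymptotic statements about random quantities hold almost surely. We drop the subscript $X$ when only one source is involved. Let $q$ be its smallest positive transition probability and $r^*$ its order.

\subsection{Likelihood ratios}

For a sufficient string $s$ put $K(s)=N(s)\kl(\hat p(\cdot|s)\,|\,p(\cdot|s))$, with $K(s)=0$ if $N(s)=0$. The difference $\ell(s)-K(s)$ is the true log-likelihood of the symbols that follow $s$. In a sum over a tree, every position beyond its depth is counted once. Hence, if $\tau$ refines $\tau'$ and $\tau'$ refines $\tau_X$,
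\begin{equation}\label{eq:lK}
\big|\ell(\tau)-\ell(\tau')-K(\tau)+K(\tau')\big|\le|\tau|\log(1/q).
\end{equation}
In particular, for a fixed sufficient $v$,
\[
\Gamma(v):=\ell(Av)-\ell(v)=K(Av)-K(v)+O(1).
\]
If $v$ has at most one non-null child, then $\Gamma(v)=O(1)$. Indeed, either $v$ is null, or the counts of $v$ and of that child differ by at most one observation, and the frequencies converge to $p(\cdot|v)$.

Refining any tree can only increase $\ell$, since it frees parameters and discards nonpositive terms. If a fixed tree $\tau$ does not refine $\tau_X$, it has a non-sufficient leaf. The ergodic theorem and the strict concavity of entropy then give
\begin{equation}\label{eq:under}
\lim_{n\to\infty}n^{-1}\big(\ell(\tau\vee\tau_X)-\ell(\tau)\big)>0.
\end{equation}

For $s$ sufficient and non-null, let $\xi^s_1,\xi^s_2,\dots$ be the symbols that follow the successive occurrences of $s$ in $X_1X_2\cdots$. We use a classical fact: as $s$ ranges over a finite suffix-free set, these sequences are independent, and $\xi^s$ is i.i.d.\ with law $p(\cdot|s)$. To see this, take positive functions $h_{s,j}$ of mean one under $p(\cdot|s)$, all but finitely many equal to $1$. At each time at most one $s$ is a suffix of the past. The product of the factors $h_{s,j}(\xi_j^s)$ already observed is therefore a bounded martingale, so the full product has mean one.

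Let $\pi_N^s$ be the empirical law of $\xi^s_{1:N}$ and $\varphi_s(N)=N\kl(\pi_N^s\,|\,p(\cdot|s))$. Then $K(s)=\varphi_s(N(s))$.

\begin{lem}\label{lem:mgf}
For $0<\delta<1/3$ and $M,R\ge1$,
\[
\E\max_{M\le N\le RM}e^{(1-3\delta)\varphi_s(N)}\le2\delta^{-d-1}(1+2\delta^{-1}\log R).
\]
\end{lem}

\begin{proof}
Agrawal \cite{Agr} proved that $\E e^{t\varphi_s(N)}\le(1-t)^{-d}$ for all $N$ and $0\le t<1$. Fix an integer $N_0\ge1$ and put
\[
U_N=\exp\big\{(1-3\delta)(1+\delta)N_0\kl(\pi_N^s\,|\,p(\cdot|s))\big\}.
\]
This is a convex function of the reverse martingale $\pi^s_N$, hence a reverse submartingale. As $(1-3\delta)(1+\delta)^2\le1-\delta$, Doob's inequality gives
\[
\E\sup_{N\ge N_0}U_N\le\frac{1+\delta}\delta\,\|U_{N_0}\|_{1+\delta}\le2\delta^{-d-1}.
\]
On $[N_0,(1+\delta)N_0]$ we have $e^{(1-3\delta)\varphi_s(N)}\le U_N$. At most $1+2\delta^{-1}\log R$ such intervals cover the integers of $[M,RM]$.
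\end{proof}

For large $k$ take $\delta=1/\log k$, and put
\[
\lambda_k=1-\frac3{\log k},\qquad B_k=22(\log k)^{d+3},\qquad x_k=\log k+2\log\log k.
\]
Note that $\sum_ke^{-x_k}<\infty$ and $x_k/\lambda_k=x_k+O(1)$. Let $S$ be a finite suffix-free set of sufficient strings. To each $s\in S$ attach a deterministic interval $J(s)\subset[1,\infty)$ whose endpoints have ratio at most $2k^4$. With $\varphi_s=0$ for null $s$, independence and Markov's inequality give
\begin{equation}\label{eq:chernoff}
\P\Big(\lambda_k\sum_{s\in S}\max_{N\in J(s)}\varphi_s(N)\ge x+|S|\log B_k\Big)\le e^{-x}.
\end{equation}
The same holds for a sum over two such sets, one for $X$ and one for $Y$.

\subsection{The counts of all strings}

\begin{lem}\label{lem:count}
Suppose that $q<1$. Let $J_k(s)=[2^{k-3}Q(s),2^{k+1}Q(s)]$ if $2^kQ(s)\ge k^4$, and $J_k(s)=[1,2k^4]$ otherwise. Almost surely, for all large $k$, all $n\in(2^{k-1},2^k]$ and all strings $s$, we have $N(s)\in J_k(s)\cup\{0\}$.
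\end{lem}

\begin{proof}
The chain of $r^*$-blocks cannot make $|A|^{r^*}$ successive transitions of probability one. Otherwise it would enter a deterministic cycle, and ergodicity would force $q=1$. Hence $Q(s)$ decays exponentially in $|s|$, uniformly in $s$. Call $s$ \emph{heavy} if $2^kQ(s)\ge qk^4$. Heavy strings have length $O(k)$, and there are $O(k2^k)$ of them.

Consider all heavy $s$ with $|s|\ge r^*$, all $a\in A$ and all $N\le2^k$. By Hoeffding's inequality, the bounds
\begin{equation}\label{eq:hoeff}
N\,|\pi^s_N(a)-p(a|s)|\le\sqrt{2kN}
\end{equation}
all hold, except with probability $O(k4^ke^{-4k})$. By the Borel--Cantelli lemma they hold for all large $k$.

Let $M(s)$ count the occurrences of $s$ that \emph{start} in $\{1,\dots,n\}$, and put $\rho(s)=M(s)/(nQ(s))$. Then $M(s)-|s|\le N(s)\le M(s)$. For non-null $s$ with $|s|\ge r^*$, the count $M(sa)$ is the number of $a$'s among $\xi^s_1,\dots,\xi^s_{M(s)}$. If moreover $sa$ is heavy and $\rho(s)\le2$, then \eqref{eq:hoeff} and $Q(s)\le Q(sa)/q$ give
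\[
|\rho(sa)-\rho(s)|\le\sqrt{\frac{4k}{q\,nQ(sa)}}\le\frac3{q\,k^{3/2}}.
\]
By the ergodic theorem, $\rho(s)\to1$ for the non-null strings of length at most $r^*$. Every heavy string is reached from one of these in $O(k)$ steps through heavy prefixes. By induction, for large $k$, all heavy strings satisfy $1/2\le\rho(s)\le2$. This proves the claim when $2^kQ(s)\ge k^4$.

If $0<2^kQ(s)<k^4$, let $s'$ be the shortest prefix of $s$ with $2^kQ(s')<k^4$. For large $k$ it has length greater than $r^*$, and so it is heavy. Thus $N(s)\le M(s')\le2k^4$. Null strings never occur.
\end{proof}

\subsection{Gaussian approximation}

\begin{lem}\label{lem:gauss}
Let $v$ be sufficient and non-null, and let $p(\cdot|v)$ have $d'+1$ atoms. Take a tree in which $v$ is a leaf or an internal node, and let $T$ be the set of its non-null leaves with suffix $v$. On a suitable probability space there are independent standard Brownian motions $W_w$ in $\R^{d'}$, $w\in T$, such that
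\[
K(w)=\frac{|W_w(n)|^2}{2n}+o(1),\qquad
K(v)=\frac1{2n}\Big|\sum_{w\in T}\sqrt{\tfrac{Q(w)}{Q(v)}}\,W_w(n)\Big|^2+o(1).
\]
Consequently $\ell(T)-\ell(v)=|W(n)|^2/(2n)+O(1)$, where $W$ is a standard Brownian motion of dimension $d'(|T|-1)$.
\end{lem}

\begin{proof}
Write $p=p(\cdot|v)$. Let $Z_w(N)$ have coordinates $N(\pi_N^w(a)-p(a))/\sqrt{p(a)}$, where $p(a)>0$. These are independent centered random walks with bounded steps and identity covariance on a $d'$-dimensional space. By \cite{Ein}, each such walk can be coupled with a standard Brownian motion up to an error $O(N^{1/3})$.

The law of the iterated logarithm for finite Markov chains gives $N(w)=nQ(w)+O(n^{2/3})$. Up to time $O(n)$, Brownian increments over lengths $O(n^{2/3})$ are $O(n^{1/3}\log n)$. After rescaling time, we obtain
\[
Z_w(N(w))=\sqrt{Q(w)}\,W_w(n)+O(n^{2/5}).
\]
Also $Z_v(N(v))=\sum_wZ_w(N(w))+O(1)$. Both expansions now follow from Taylor's formula $\varphi(N)=|Z(N)|^2/(2N)+O(|Z(N)|^3/N^2)$. For the last assertion, use \eqref{eq:lK} and project $(W_w)_{w\in T}$ on the subspace $\sum_w\sqrt{Q(w)}\,z_w=0$.
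\end{proof}

We need two classical facts about a standard Brownian motion $W$ in $\R^D$, $D\ge1$. First, by Strassen's theorem \cite{Str}, the limit points of $W(t_n)/\sqrt{2t_nL_2(t_n)}$ form the closed unit ball whenever $t_n/n$ has a limit in $(0,\infty)$. Second, for positive nondecreasing $\phi$ put $I_D(\phi)=\sum_nn^{-1}\phi(n)^{D/2}e^{-\phi(n)}$. Kolmogorov's test \cite[\S4.12]{IM} gives
\begin{equation}\label{eq:kolm}
\limsup_{n\to\infty}\Big(\frac{|W(n)|^2}{2n}-\phi(n)\Big)=
\begin{cases}-\infty&\text{if }I_D(\phi)<\infty,\\+\infty&\text{if }I_D(\phi)=\infty.\end{cases}
\end{equation}
This form follows from the usual one, because adding a constant to $\phi$ does not affect convergence, and $|W(t)|^2/t$ varies by $o(1)$ on $[n,n+1]$.

If $I_D(\phi)<\infty$, then $\phi\to\infty$ and $\phi^{D/2}e^{-\phi}$ is eventually nonincreasing, so $\phi(n)^{D/2}e^{-\phi(n)}\log n$ is bounded. Thus
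\begin{equation}\label{eq:mono}
I_D(\phi)<\infty\quad\Longrightarrow\quad\phi(n)\ge L_2(n)+\tfrac D2L_3(n)-O(1).
\end{equation}

\subsection{Two samples of arbitrary sizes}

Let $\Lambda(k)$ stand for any quantity of the form $L_2(k)+O(L_3(k))$. For a shareable string, \eqref{eq:delta} gives
\begin{equation}\label{eq:dK}
\Delta(s)\le K_X(s)+K_Y(s),
\end{equation}
and $\Delta(s)=0$ if $s$ is null for one of the sources.

\begin{lem}\label{lem:two}
The following hold as $n\wedge m\to\infty$.
\begin{enumerate}
\item[(i)] $K_X(S)\le\Lambda(n)$ for each finite suffix-free set $S$ of strings sufficient for $X$, and likewise for $Y$.
\item[(ii)] $\Delta(s)\le\Lambda(n\wedge m)$ for each shareable $s$.
\item[(iii)] If $d=1$ and $v$ is shareable, then $\ell_{XY}(Av)-\ell_{XY}(v)\le\Lambda(n\vee m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix such sets $S$ for $X$ and $S'$ for $Y$. Suppose that $m\in(2^{k-1},2^k]$ and $m\le n\le m\log m$. For large $k$, the counts of their non-null strings lie in $[2^k/k,2^kk]$. By \eqref{eq:chernoff} with $x=x_k$ and the Borel--Cantelli lemma,
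\begin{equation}\label{eq:near}
K_X(S)+K_Y(S')\le\Lambda(m)\qquad(m\le n\le m\log m).
\end{equation}
Taking $n=m$ proves (i).

For (ii) and (iii) we may assume $m\le n$. The quantity in (iii) equals
\begin{equation}\label{eq:pooled}
\Gamma_X(v)+\Gamma_Y(v)+\Delta(v)-\Delta(Av).
\end{equation}
By \eqref{eq:dK}, it is at most $K_X(Av)+K_Y(Av)+O(1)$. So \eqref{eq:dK} and \eqref{eq:near} prove both claims when $n\le m\log m$.

Let $n>m\log m$. We claim that
\begin{equation}\label{eq:far}
\Delta(s)=K_Y(s)+o(1)\qquad\text{if $s$ is shareable and non-null for $X$.}
\end{equation}
We may assume that $s$ is non-null for $Y$. Omit $s$ from the notation and let $p$ be the common law. By \eqref{eq:delta},
\[
N_Y\kl(\hat p_Y\,|\,\hat p_{XY})\le\Delta\le N_Y\kl(\hat p_Y\,|\,\hat p_X).
\]
Put $\eta=\sqrt{L_2(m)/m}$. By (i) and Pinsker's inequality, $\|\hat p_Y-p\|=O(\eta)$ and $\|\hat p_X-p\|=O(\sqrt{L_2(n)/n})$. Hence $\|\theta-p\|=O(\eta/\sqrt{\log m})$ for both $\theta=\hat p_X$ and $\theta=\hat p_{XY}$. All these laws are carried by the support of $p$. For either choice,
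\begin{align*}
N_Y\kl(\hat p_Y\,|\,\theta)-K_Y&=N_Y\sum_a(\hat p_Y(a)-p(a))\log\frac{p(a)}{\theta(a)}+N_Y\kl(p\,|\,\theta)\\
&=O\big(L_2(m)/\sqrt{\log m}\big).
\end{align*}
This proves \eqref{eq:far}, and (ii) follows from (i).

If both children of $v$ are non-null for $X$, then \eqref{eq:far} shows that \eqref{eq:pooled} equals $\Gamma_X(v)+O(1)\le\Lambda(n)$. Otherwise $\Gamma_X(v)=O(1)$. Since $\Delta(v)\le K_Y(v)+o(1)$, the quantity \eqref{eq:pooled} is then at most $K_Y(Av)+O(1)\le\Lambda(m)$.
\end{proof}

\subsection{The structure of correct models}\label{app:structure}

Put $a_i=\alpha_i-\gamma$. The penalty in \eqref{eq:crit} can be written
\[
a_1|\tau_1|+a_2|\tau_2|+\gamma|\sigma|.
\]
Call a correct model \emph{reduced} if no internal node of $\tau_1$ or $\tau_2$ is sufficient for both sources. If a correct model is not reduced, choose a longest such node $v$. None of its children is internal in either tree. Let $j$ of them be shared. We \emph{prune} the model as follows. Make $v$ a leaf of each tree in which it was internal. Share $v$ if it was internal in both trees and is shareable. The new model is correct, and the size falls by an integer $e$, given by one of three cases.
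\begin{enumerate}
\item[(P1)] The node $v$ was internal in one tree only. Then $j=0$ and $e=d$.
\item[(P2)] It was internal in both and is shareable. Then $e=2d+1-j\ge d$.
\item[(P3)] It was internal in both and is not shareable. Let $c_X,c_Y\ge1$ be its numbers of non-null children for the two sources. Each shared child is null for one source, so $j\le(d+1-c_X)+(d+1-c_Y)$. Hence
\[
e=2d-j\ge(c_X-1)+(c_Y-1).
\]
\end{enumerate}
Thus $e\ge0$ always, and $e\ge1$ if one source is positive. Finitely many prunings lead to a reduced model.

Consider next the tree whose internal nodes are the strings sufficient for neither source. The \emph{block} of one of its leaves $s$ is the set of strings with suffix $s$. For correct models, the size and the criterion are sums over blocks. Within a block, a reduced model can differ from $\sigma^*$ only in one of the following ways.
\begin{enumerate}
\item[(B1)] The string $s$ belongs to $\sigma_0^*$, but is an unshared leaf of both trees. The size rises by $1$ and the penalty by $\gamma$.
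\item[(B2)] The string $s$ is a context of $X$ and is internal in $\tau_Y$. In the block, $\tau_2$ agrees with $\tau_Y$, while $\tau_1$ has a set $T$ of at least $d+1$ leaves, of which $u$ are unshared. The size changes by $u-1$, and the penalty by
\begin{equation}\label{eq:blockpen}
(|T|-1)a_1+(u-1)\gamma.
\end{equation}
\item[(B3)] The same as (B2), with the sources exchanged.
\end{enumerate}
Each such modification of $\sigma^*$, made in one block alone, is a correct model. We obtain the following criterion.

\begin{lem}\label{lem:ident}
Suppose that one source is positive, and let $\kappa\in\{0,1\}$. The pair belongs to $\mathcal C_\kappa$ if and only if every modification (B2) or (B3) has $u\ge\kappa+1$.
\end{lem}

\section{Proof of Theorem~\ref{th:lil} and Corollary~\ref{cor:one}}\label{app:one}

\begin{proof}[Proof of Theorem~\ref{th:lil}]
If $q=1$, the left-hand side is zero. Otherwise put $V_k(s)=\max_{N\in J_k(s)}\varphi_s(N)$, with the intervals of Lemma~\ref{lem:count}. A tree with $t$ leaves has at most $2t-1$ nodes. It is determined by listing, in depth-first order, which of them are leaves. So there are at most $4^t$ such trees. By \eqref{eq:chernoff}, the probability that some $\tau$ refining $\tau_X$ satisfies
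\[
\lambda_kV_k(\tau)\ge x_k+|\tau|\log(8B_k)
\]
is at most $e^{-x_k}\sum_{t\ge1}4^t8^{-t}=e^{-x_k}$, which is summable in $k$. With Lemma~\ref{lem:count}, this shows that for large $k$, all $n\in(2^{k-1},2^k]$ and all such $\tau$,
\[
K(\tau)\le V_k(\tau)\le\frac{x_k+|\tau|\log(8B_k)}{\lambda_k}\le L_2(n)+(d+5+o(1))\,|\tau|L_3(n).
\]
The $o(1)$ does not depend on $\tau$. Since $|A|+5=d+6$, the theorem follows from \eqref{eq:lK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The series converges if and only if $I_{d^2}(dg)<\infty$. If it diverges, take a positive memoryless source. By Lemma~\ref{lem:gauss} and \eqref{eq:kolm}, $\ell(A)-\ell(\epsilon)>dg(n)$ infinitely often, so both estimators fail.

Suppose it converges. Then $dg(n)\ge L_2(n)-O(1)$ by \eqref{eq:mono}. Theorem~\ref{th:lil}, applied to $\hat\tau\vee\tau_X$, gives
\[
g(n)(|\hat\tau|-|\tau_X|)\le L_2(n)+(d+6)(|\hat\tau|+|\tau_X|)L_3(n).
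\]
So $|\hat\tau|$ is eventually bounded by a constant. By \eqref{eq:under} and $g(n)=o(n)$, the tree $\hat\tau$ eventually refines $\tau_X$. Every strict refinement of $\tau_X$ has a sufficient internal node $v$ whose children are leaves. Making $v$ a leaf raises the criterion by $dg(n)-\Gamma(v)$. This tends to $+\infty$ by Lemma~\ref{lem:gauss} and \eqref{eq:kolm}, as the dimension involved is at most $d^2$. Hence $\hat\tau=\tau_X$ eventually.

In the same way $\hat r$ is eventually bounded and at least $r^*$. For $r>r^*$ we have $|A|^r-|A|^{r^*}\ge2d$ unless $(r^*,r)=(0,1)$. Theorem~\ref{th:lil} therefore excludes $r$, except in that case, which is the case $v=\epsilon$ above.
\end{proof}

\section{Proof of Theorem~\ref{th:weights}}\label{app:pos}

All limits are taken as $n\wedge m\to\infty$. The hypotheses give $a_1,a_2\ge0$ and
\begin{equation}\label{eq:basic}
da_1+\gamma\rhd n,\qquad da_2+\gamma\rhd m.
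\end{equation}
In particular $L_2(n)\le d\alpha_1$ and $L_2(m)\le d\alpha_2$ eventually. We proceed in four steps.

\begin{enumerate}
\item \emph{The maximizers have bounded size.}
Let $b=d+1+\max(|\tau_X|,|\tau_Y|)$. Apply Theorem~\ref{th:lil} to $\tau\vee\tau_X$. Eventually, every tree $\tau$ satisfies
\[
\ell_X(\tau)-\ell_X(\tau_X)-\alpha_1(|\tau|-|\tau_X|)\le\alpha_1(b-0.9|\tau|),
\]
and likewise for $Y$. Let $\sigma$ be a maximizer and $t=|\tau_1|\wedge|\tau_2|$, so that $|\sigma_0|\le t$. Comparing $\sigma$ with $[\tau_X,\tau_Y;\emptyset]$ in \eqref{eq:crit} gives
\[
0\le(\alpha_1+\alpha_2)(b-0.9t)+\gamma t\le(\alpha_1+\alpha_2)(b-0.4t).
\]
Hence $t\le2.5b$. Comparing it with $[\tau_X,\tau_2;\emptyset]$ gives $0\le\alpha_1(b-0.9|\tau_1|+t)$. Hence $|\tau_1|\le4b$, and similarly $|\tau_2|\le4b$. It remains to show that each fixed $\sigma\ne\sigma^*$ is eventually not a maximizer.

\item \emph{Incorrect models are excluded.}
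If $\tau_1$ does not refine $\tau_X$, replace $\sigma$ by $[\tau_1\vee\tau_X,\tau_2;\emptyset]$. By \eqref{eq:under}, the log-likelihood rises by at least a positive multiple of $n$. The penalty rises by $O(\alpha_1)=o(n)$. The tree $\tau_2$ is treated in the same way.

Suppose both trees are refinements, but some $s\in\sigma_0$ is not shareable. Then $s$ is non-null for both sources and has two different laws. By \eqref{eq:delta} and Pinsker's inequality, $\Delta(s)$ is at least a positive multiple of $n\wedge m$. As $\gamma\le\alpha_1\wedge\alpha_2=o(n\wedge m)$, unsharing $s$ raises the criterion.

\item \emph{Pruning a correct model.}
We claim that each pruning raises $C$ by an amount tending to $+\infty$, with one possible exception: when $\kappa=1$ and $e=0$, the change is only bounded below.

In case (P1), say with $v$ internal in $\tau_1$, the penalty falls by $d\alpha_1\rhd n$. The log-likelihood falls by $\Gamma_X(v)\le\Lambda(n)$, by Lemma~\ref{lem:two}(i).

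In cases (P2) and (P3), the penalty falls by $d(a_1+a_2)+e\gamma$. The log-likelihood falls by at most $\Gamma_X(v)+\Gamma_Y(v)+\Delta(v)$ in (P2), and by at most $\Gamma_X(v)+\Gamma_Y(v)$ in (P3). By \eqref{eq:dK}, both are at most
\[
K_X(Av)+K_Y(Av)+O(1)\le\Lambda(n)+\Lambda(m).
\]
If $e\ge2$, the claim follows by adding the two relations in \eqref{eq:basic}. Three cases remain.
\begin{itemize}
\item (P2) with $e=1$. Then $d=1$ and both children are shared. Use Lemma~\ref{lem:two}(iii) and $a_1+a_2+\gamma\rhd n\vee m$.
\item (P3) with $e=1$. Then $c_X=1$ or $c_Y=1$, so one of $\Gamma_X(v),\Gamma_Y(v)$ is bounded. The loss is at most $\Lambda(n\vee m)$, while $d(a_1+a_2)+\gamma\rhd n\vee m$.
\item (P3) with $e=0$. Then $c_X=c_Y=1$ and the loss is bounded. The penalty falls by $d(a_1+a_2)\ge0$. If $\kappa\le0$, this tends to infinity by \eqref{eq:weights}.
\end{itemize}

\item \emph{Reduced models.}
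A modification (B1) lowers $C$ by $\gamma-\Delta(s)$, which tends to infinity by Lemma~\ref{lem:two}(ii). In a modification (B2) we have $u-1\ge\kappa$. This is trivial if $\kappa=-1$, and follows from the definition of $\mathcal C_\kappa$ otherwise. By \eqref{eq:blockpen}, the penalty rises by at least $da_1+\kappa\gamma\rhd n$. The block contains no element of $\sigma_0^*$, so the log-likelihood rises by at most $K_X(T)+O(1)\le\Lambda(n)$. Case (B3) is symmetric. Thus $C(\sigma^*)-C(\sigma')\to+\infty$ for every reduced $\sigma'\ne\sigma^*$.
\end{enumerate}

Finally, let $\sigma\ne\sigma^*$ be correct, and prune it to a reduced model $\sigma'$. If $\sigma'\ne\sigma^*$, steps 3 and 4 give $C(\sigma^*)-C(\sigma)\to+\infty$. If $\sigma'=\sigma^*$, at least one pruning took place. When $\kappa=1$, one of the prunings has $e\ge1$, because $|\sigma|>|\sigma^*|$. Step 3 then gives the same conclusion. \qed

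\section{Proof of Theorems~\ref{th:main} and~\ref{th:fork} and Proposition~\ref{prop:sharp}}\label{app:neg}

Let $\sigma$ be obtained from $\sigma^*$ by one modification (B2). Let $S\subset T$ be the shared leaves, and $U\subset T$ the leaves that are unshared or null for $Y$. We have $\Delta=0$ on $S\cap U$, and \eqref{eq:dK} holds on $S\setminus U$. So \eqref{eq:lK} and \eqref{eq:blockpen} give
\begin{multline}\label{eq:lower}
C(\sigma)-C(\sigma^*)\ge K_X(U)-K_X(s)-K_Y(S)\\-(|T|-1)a_1-(u-1)\gamma-O(1).
\end{multline}
The variables $K_Y(S)$, indexed by $m$, are tight by Lemma~\ref{lem:gauss}. We use the following remark.

\begin{itemize}
\item[(T)] Let $(G_n)$ and $(H_n)$ be independent sequences, with $\limsup G_n=+\infty$ almost surely and $(H_n)$ tight. Then $\limsup(G_n-H_n)=+\infty$ almost surely.
\end{itemize}
Indeed, condition on $(G_n)$ and choose a subsequence along which it tends to infinity. Along that subsequence, $\liminf H_n<\infty$ almost surely by Fatou's lemma.

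Suppose in addition that $X$ is positive, $T=As$, and the child $bs$ is unshared. Apply Lemma~\ref{lem:gauss} and Strassen's theorem to $(W_w)_{w\in T}$, at a unit vector carried by the component $bs$. This gives
\[
\limsup_{n\to\infty}\frac{K_X(bs)-K_X(s)}{L_2(n)}\ge1-\frac{Q_X(bs)}{Q_X(s)}>0.
\]
By \eqref{eq:lower} and (T), we have $C(\sigma)>C(\sigma^*)$ infinitely often along $m(n)$ as soon as
\begin{equation}\label{eq:fail}
\limsup_{n\to\infty}\frac{da_1+(u-1)\gamma}{L_2(n)}<1-\frac{Q_X(bs)}{Q_X(s)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:fork}]
(i) Consider a modification (B2). By positivity, each shared leaf $w$ has $p_Y(\cdot|w)=p_X(\cdot|s)$. As $s$ is not sufficient for $Y$, we have $u\ge1$. If $u=1$, the unshared leaf lies at or below one child of $s$. The other $d$ children are then sufficient for $Y$, with law $p_X(\cdot|s)$. They are contexts of $Y$, so $s$ is a fork. Conversely, a fork gives a modification with $T=As$ and $u=1$. Case (B3) is symmetric, and Lemma~\ref{lem:ident} concludes.

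(ii) If the fork is a context of $X$, take this modification. By regularity, $a_1=f(n+m)-f(m)$ is bounded along the sequence, so \eqref{eq:fail} holds. If it is a context of $Y$, exchange the sources and apply Strassen's theorem at the times $m(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Under the first hypothesis, let $X$ and $Y$ be memoryless with the same positive law $p$. This pair is identifiable. For $m=n$,
\[
\Delta(\epsilon)=(1+o(1))\,\frac n4\sum_a\frac{(\hat p_X(a|\epsilon)-\hat p_Y(a|\epsilon))^2}{p(a)}.
\]
The law of the iterated logarithm gives $\limsup\Delta(\epsilon)/L_2(n)=1$. So unsharing $\epsilon$ raises $C$ infinitely often.

Under the second hypothesis, let $X$ be memoryless with positive law $p$. Let $Y$ be positive of order one, with $p_Y(\cdot|a)=p$ for exactly $d-\kappa$ letters $a$, all different from a fixed letter $b$. The pair is in $\mathcal C_\kappa$ by Theorem~\ref{th:fork}(i). Take $T=A$ and share these letters, so that $u=\kappa+1$. Then \eqref{eq:fail} holds if $p(b)$ is small enough.
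\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Regularity gives $f(k)=O(\log k)$ and
\[
f(n\wedge m)-O(1)\le\gamma\le f(n\wedge m).
\]
Also $da_1+\gamma\ge f(n)$ and $da_2+\gamma\ge f(m)$. So (a) implies (b), by Theorem~\ref{th:weights} with $\kappa=1$. Clearly (b) implies (c).

Suppose that (a) fails. By \eqref{eq:mono} there is an integer $l\ge2$ such that $I_D(f)=\infty$ for all $D\ge l$. Choose two letters $0,1\in A$. Let $X$ be memoryless with the uniform law $p$, and fix a positive law $p'\ne p$. Define $Y$ by three rules:
\begin{itemize}
\item after $a1^j$, with $a\ne1$ and $1\le j<l$, the next letter is $1$;
\item after $01^l0$, the next letter has law $p'$;
\item in all other cases it has law $p$.
\end{itemize}
The all-zero state can be reached from every state. So the stationary law is unique and ergodic. The strings $01$, $01^l0$ and $1^{l+1}0$ are non-null for $Y$. The strings $a1^j0$ with $a\ne1$ and $1\le j<l$ are null.

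This pair is identifiable. Indeed, the only block is that of $\epsilon$, and its modifications are of type (B2). The law of the next letter of $Y$ differs from $p$ after $01$ and after $01^l0$. Hence every such modification has an unshared leaf ending with $1$ and another ending with $0$. Lemma~\ref{lem:ident} applies with $\kappa=1$.

Let $T$ be the tree with internal nodes $\epsilon$ and $1^j0$, $0\le j\le l$. These nodes are suffixes of both $01^l0$ and $1^{l+1}0$, so none is sufficient for $Y$. Every leaf other than $1$ and $01^l0$ is either null for $Y$ or followed by the law $p$. It is therefore a shareable context of $Y$. Sharing all these leaves defines a modification $\sigma$ with $u=2$ and $|U|\ge l+1$.

Along $m(n)$ we have $a_1=O(1)$ and $\gamma\le f(n)$. So \eqref{eq:lower} becomes
\[
C(\sigma)-C(\sigma^*)\ge K_X(U)-f(n)-K_X(\epsilon)-K_Y(S)-O(1).
\]
Apply Lemma~\ref{lem:gauss} to $X$ and $T$, with Brownian motions independent of $Y$. Let $W$ be the projection of $(W_w)_{w\in U}$ on the subspace $\sum_{w\in U}\sqrt{Q_X(w)}\,z_w=0$. It is a standard Brownian motion of dimension $d(|U|-1)\ge l$. By orthogonality it is independent of $W'=\sum_{w\in T}\sqrt{Q_X(w)}\,W_w$. We obtain
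\[
C(\sigma)-C(\sigma^*)\ge\Big(\frac{|W(n)|^2}{2n}-f(n)\Big)-\Big(\frac{|W'(n)|^2}{2n}+K_Y(S)\Big)-O(1).
\]
The first bracket has upper limit $+\infty$ by \eqref{eq:kolm}. The second is tight and independent of the first. By (T), almost surely $C(\sigma)>C(\sigma^*)$ for infinitely many $n$. Hence (c) fails.
\end{proof}

\end{document}
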